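\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\finseq}[2]{s^F_{#1}(#2)}
\newcommand{\pfin}[1]{\wp_{\mathrm{fin}}(#1)}
\newcommand{\pfinz}[1]{\wp'_{\mathrm{fin}}(#1)}
\DeclareMathOperator{\rk}{rk}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Bounding finite-image sequences of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a well-quasi-order $X$, let $\finseq{\alpha}{X}$ be the well-quasi-order of
finite-image sequences on $X$ of length less than $\alpha$. Its maximal order
type was bounded by Altman for $\alpha<\omega^\omega$ and computed by Chopra and
Pakhomov for $\alpha=\omega^\omega$. We bound it for every $\alpha$, using the
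Veblen functions. When $\alpha=\omega^\lambda$, with $\lambda$ a countable limit
ordinal or any epsilon number, we obtain the exact value for every $X$. For the
other countable powers of $\omega$, including the finite powers, our bound is the
best possible in terms of the type of $X$ whenever that type is a limit ordinal.
The main tool is a representation of indecomposable finite-image sequences of any
length by finite trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a well-quasi-order. Higman \cite{Higman} proved that the set $X^*$ of
finite strings on $X$ is well-quasi-ordered by embedding. Nash-Williams \cite{NW}
proved the same for the set $\finseq{\alpha}{X}$ of sequences on $X$ that have
length less than $\alpha$ and take finitely many values, for any ordinal
$\alpha$. Write $o(X)$ for the \emph{type} of $X$, the largest order type of a
linearization of $X$ modulo equivalence \cite{DJP}. How large can
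$o(\finseq{\alpha}{X})$ be, given $\alpha$ and $o(X)$?

For $\alpha=\omega$, de Jongh, Parikh, and Schmidt \cite{DJP,Schmidt} showed that
$o(X^*)=h(o(X))$ for an explicit doubly exponential function $h$. Schmidt also
stated a bound for general $\alpha$, but her proof uses an auxiliary sequence
whose image need not be finite; see \cite[Section~1]{Altman}. Altman
\cite{Altman}, refining an argument of Erd\H{o}s and Rado \cite{ER}, gave a
$(k+1)$-times exponential bound for $\alpha=\omega^k$ with $k$ finite, and showed
it to be nearly tight for $k\le2$. Chopra and Pakhomov \cite{CP} then computed
the type for $\alpha=\omega^\omega$. Pakhomov and Sold\`a \cite{PS} proved
Nash-Williams's theorem in $\mathsf{ATR}_0$, but we know of no explicit
nontrivial bound that has been proved for $\alpha>\omega^\omega$.

Here we give a bound for all $\alpha$. Let $\varphi_\rho$ denote the Veblen
functions: $\varphi_0(\eta)=\omega^\eta$, and for $\rho\ge1$ the function
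$\varphi_\rho$ enumerates the common fixed points of the $\varphi_{\rho'}$ with
$\rho'<\rho$. Given $\rho\ge1$ and $\beta\ge2$, write $-2+\beta=\mu+n$, with
$\mu$ zero or a limit and $n$ finite, and put
\[
\Phi_\rho(\beta)=
\begin{cases}
\varphi_\rho(\mu+n+1)&\text{if }\varphi_\rho(\mu)\in\{\mu,\rho\},\\
\varphi_\rho(\mu+n)&\text{otherwise.}
\end{cases}
\]
This is the usual fixed-point-free Veblen function \cite{Schutte}, evaluated at
$-2+\beta$. For a limit ordinal
$\lambda=\omega^{\rho_1}+\dots+\omega^{\rho_\ell}$, where
$\rho_1\ge\dots\ge\rho_\ell\ge1$, put
\[ F_\lambda=\Phi_{\rho_1}\circ\dots\circ\Phi_{\rho_\ell}, \]
and let $F_0$ be the identity. Our main result is the following. (The case
$o(X)\le1$ is trivial, as sequences are then compared by length.)

\begin{thm}
\label{main-limit}
Let $X$ be a well-quasi-order with $o(X)\ge2$, and let $\lambda$ be a limit
ordinal. Then
\[ o(\finseq{\omega^\lambda}{X})\le F_\lambda(o(X)). \]
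Equality holds if $\lambda$ is countable or is an epsilon number.
\end{thm}

The case $\lambda=\omega$ is the one settled in \cite{CP}. For a two-letter
alphabet, the theorem gives the following values.
\[
\begin{array}{c|cccccc}
\alpha&\omega^\omega&\omega^{\omega2}&\omega^{\omega^2}&\varepsilon_0&\Gamma_0&\omega_1\\
\hline
o(\finseq{\alpha}{X})&\varepsilon_0&\varepsilon_{\varepsilon_0}&\varphi_2(0)&
\varphi_{\varepsilon_0}(0)&\varphi_{\Gamma_0}(1)&\varphi_{\omega_1}(1)
\end{array}
\]

For successor exponents, define $r_0(\beta)=\beta$ and
\[
r_{n+1}(\beta)=
\begin{cases}
\beta+2^{r_n(\beta)}&\text{if $\beta$ is a limit ordinal},\\
\beta\oplus(-1+2^{r_n(\beta)})&\text{otherwise},
\end{cases}
\]
where $\oplus$ is the natural sum.

\begin{thm}
\label{main-succ}
Let $X$ be a well-quasi-order with $o(X)=\beta\ge2$, let $\lambda$ be zero or a
limit ordinal, and let $1\le n<\omega$. Then
\[ o(\finseq{\omega^{1+\lambda+n}}{X})\le h(F_\lambda(r_n(\beta))). \]
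For every limit ordinal $\beta$, there is an $X$ of type $\beta$ for which
equality holds for all countable $\lambda$ and all $n$.
\end{thm}

With $\lambda=0$, this sharpens Altman's bound for $\finseq{\omega^k}{X}$ (see
Example~\ref{compare}) and gives a matching lower bound for every $k$. In
particular, $k+1$ exponentials are needed, which was left open in \cite{Altman}
for $k\ge3$.

Both theorems rest on Theorem~\ref{rep}, which embeds the indecomposable
finite-image sequences into an order on finite trees. The leaves of these trees
carry letters from $X$, and the other nodes carry ordinals that increase away
from the root. For countable lengths the embedding is an isomorphism up to
equivalence (Theorem~\ref{onto}). Cutting a finite tree into pieces leaves
finitely many pieces, so the difficulty in Schmidt's proof does not arise.

Several ingredients come from earlier work. Chopra and Pakhomov \cite{CP}
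represent the indecomposable sequences of length less than $\omega^\omega$ by
leaf-labelled finite trees, and our representation extends theirs. We compare
indecomposable sequences as though they were sets built up from $X$, following
Pakhomov and Sold\`a \cite{PS}. The new step, Proposition~\ref{sup}, replaces an
infinite set of finite trees by a single finite tree. Homomorphism orders on
labelled trees are studied in \cite{Selivanov,Montalban,FW,Smirnov}. Uftring
\cite{Uftring} obtained nested Veblen values as the types of binary trees with
ascending ordinal labels under Kruskal's embedding relation. He also mentions
work in progress by Chopra on similar trees under a relation that need not
preserve infima. We have not seen that work, and it may overlap with our
computation of the types of the tree orders themselves. Finally, the lower bound
in Theorem~\ref{main-succ} relies on a width inequality of Abriola et
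al.\ \cite{Abriola}.

The upper bounds are proved in Section~\ref{secupper}, and the lower bounds in
Section~\ref{seclower}.

\section{Preliminaries}
\label{prelim}

We begin with standard facts about a well-quasi-order $A$; see \cite{DJP,DSS}.
Write $a\equiv b$ for equivalence. Let $A_{\not\ge a}=\{b\in A:a\not\le b\}$, and
let $A_{\perp a}$ be the set of elements incomparable with $a$. The type and the
\emph{width} of $A$ satisfy
\begin{equation}
\label{descent}
o(A)=\sup_{a\in A}\,(o(A_{\not\ge a})+1),\qquad
w(A)=\sup_{a\in A}\,(w(A_{\perp a})+1).
\end{equation}
One has $w(A)\le o(A)$. Neither invariant increases on passing to a subset, and a
proper lower set has strictly smaller type.

A map $f:A\to B$ is \emph{reflecting} if $f(a)\le f(a')$ implies $a\le a'$. If
there is such a map, or if there is a monotonic surjection $B\to A$, then
$o(A)\le o(B)$. There is always a monotonic surjection $A\to o(A)$.

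The type and width of a finite disjoint union are the natural sums of those of
its parts. Consequently $o(A\cup B)\le o(A)\oplus o(B)$ for subsets $A,B$ of a
well-quasi-order. The type of a well-ordered sum is the ordinal sum of the types,
and its width is the supremum of the widths. Every well-quasi-order is a finite
union of nonempty directed subsets \cite{ideals}.

\begin{thm}[de Jongh, Parikh, Schmidt \cite{DJP,Schmidt}]
One has $o(A^*)=h(o(A))$, where $h(0)=1$;
$h(\beta)=\omega^{\omega^{\beta-1}}$ for $0<\beta<\omega$;
$h(\beta)=\omega^{\omega^{\beta+1}}$ if $\beta$ is an epsilon number plus a
finite ordinal; and $h(\beta)=\omega^{\omega^\beta}$ otherwise.
\end{thm}

Let $\pfin{A}$ be the set of finite subsets of $A$, with $S\le S'$ if every
member of $S$ is below a member of $S'$. Let
$\pfinz{A}=\pfin{A}\setminus\{\emptyset\}$. Here and later, ``below'' means
$\le$.

\begin{thm}[Abriola et al.\ {\cite[Theorems 3.3 and 3.11]{Abriola}}]
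\label{pow}
One has $o(\pfin{A})\le2^{o(A)}$. If $w(A)$ is infinite, then
$w(\pfin{A})\ge2^{w(A)}$.
\end{thm}

Since $\emptyset$ is the least element, it follows that
$o(\pfinz{A})\le-1+2^{o(A)}$, and that the width bound holds for $\pfinz{A}$ too.

Next we record what we need about $\Phi_\rho$. Its values are epsilon numbers.
The definition gives $\Phi_\rho(\beta)\le\varphi_\rho(\beta+1)$, and
$\Phi_\rho(\beta)\ge\varphi_\rho(\beta)$ for infinite $\beta$.

\begin{prop}
\label{veblen}
Let $\rho\ge1$.
\begin{enumerate}
\item $\Phi_\rho(\beta)$ is the least value of $\varphi_\rho$ that exceeds
$\rho$, $\beta$, and every $\Phi_\rho(\beta')$ with $2\le\beta'<\beta$.
\item $\Phi_\rho$ is continuous at each limit ordinal that is not a fixed point
of $\varphi_\rho$.
\item If $1\le\rho'\le\rho$, then $\Phi_\rho$ is continuous at each value of
$\Phi_{\rho'}$.
\item Each $F_\lambda$ is continuous at every limit ordinal that is not an
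epsilon number.
\end{enumerate}
\end{prop}

\begin{proof}
As $\varphi_\rho(0)\ge\rho$, the ordinal $\Phi_\rho(2)$ is the least value of
$\varphi_\rho$ exceeding $\rho$. Also $\Phi_\rho(\beta+1)$ is the next value of
$\varphi_\rho$ after $\Phi_\rho(\beta)$. At a limit $\beta$, the earlier values
of $\Phi_\rho$ have supremum $\varphi_\rho(\beta)$, and the definition skips this
value exactly when it equals $\beta$. This gives (1) and (2).

A value of $\Phi_{\rho'}$ has the form $\varphi_{\rho'}(\eta)$ with
$\varphi_{\rho'}(\eta)\ne\eta$. So it is not a fixed point of $\varphi_{\rho'}$,
and hence not of $\varphi_\rho$. Thus (3) follows from (2), and (4) follows from
(2) and (3).
\end{proof}

Finally, we turn to sequences, all of which will have finite image. We write
$s\le t$ if there is a strictly increasing map $f$ from the positions of $s$ to
those of $t$ with $s(\xi)\le t(f(\xi))$ for all $\xi$. The concatenation of
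$\eta$ copies of $s$ is written $s^\eta$.

\begin{defn}
A nonempty sequence is \emph{indecomposable} if it embeds in each of its nonempty
tails; its length is then a power of $\omega$. Let $Z_\gamma(X)$ be the set of
indecomposable members of $\finseq{\omega^{1+\gamma}}{X}$. For an infinite
indecomposable $s$, let $I(s)$ be the set of indecomposable sequences that occur
as an interval of a proper initial segment of $s$.
\end{defn}

The following facts are well known (compare \cite{Fra,PS}), but the proofs are
short.

\begin{prop}
\label{seqfacts}
Let $X$ be a well-quasi-order.
\begin{enumerate}
\item Every sequence is a finite concatenation of indecomposable sequences.
\item If $s$ is indecomposable and $s\le t_1\cdots t_m$, then $s\le t_j$ for some
$j$.
\item If $s$ has limit length and all its proper initial segments embed in $t$,
then $s\le t$.
\item If $s$ and $t$ are infinite and indecomposable, then $s\le t$ if and only
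if every member of $I(s)$ is below a member of $I(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Nash-Williams's theorem, a nonempty sequence has a $\le$-minimal nonempty
tail. This tail is indecomposable, and the part before it is shorter than the
whole sequence. Induct on the length.

(2) An embedding sends some nonempty tail of $s$ into a single $t_j$.

(3) Let $g(\xi)$ be the least position of $t$ that comes after all $g(\xi')$ with
$\xi'<\xi$ and satisfies $s(\xi)\le t(g(\xi))$. If $f$ embeds an initial segment
of $s$ in $t$, then by induction $g$ is defined and at most $f$ on that segment.
So $g$ is defined everywhere.

(4) An embedding of $s$ in $t$ sends proper initial segments into proper initial
segments, so (1) and (2) give the forward direction. Conversely, write a proper
initial segment of $s$ as $s_1\cdots s_m$ with $s_i\in I(s)$. Each $s_i$ embeds
in a proper initial segment of $t$, and therefore in a proper initial segment of
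any nonempty tail of $t$. So we can embed the $s_i$ one after another. Now apply
(3).
\end{proof}

\section{Proof of the upper bounds}
\label{secupper}

We first define the trees and show that they represent indecomposable sequences.
We then bound their types. Throughout, $X$ is a well-quasi-order.

\begin{defn}
A \emph{tree over $X$} is a finite rooted tree in which each leaf carries an
element of $X$, its \emph{letter}, and each inner node carries an ordinal, its
\emph{mark}. The marks must weakly increase along every path leading away from
the root. A one-node tree is a leaf, and we identify it with its letter; all
other trees are called \emph{proper}. Let $T_\gamma(X)$ be the set of trees over
$X$, up to isomorphism, whose marks are all less than $\gamma$.
\end{defn}

A \emph{subtree} always consists of a node together with all its descendants. We
write $[\xi;t_1,\dots,t_m]$ for the tree with root mark $\xi$ and immediate
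subtrees $t_1,\dots,t_m$, where $m\ge1$.

\begin{defn}
A \emph{homomorphism} $f:t\to u$ is a map on nodes such that:
\begin{enumerate}
\item if $v$ is an ancestor of $v'$, then $f(v)$ is an ancestor of $f(v')$ or
equal to it;
\item each leaf goes to a leaf whose letter is at least as large;
\item each inner node goes to an inner node whose mark is at least as large.
\end{enumerate}
It is \emph{strict} if the mark in (3) is always strictly larger. Write $t\le u$
if there is a homomorphism $t\to u$. Write $t\prec u$ if $u$ is proper and there
is a strict homomorphism $t\to u$.
\end{defn}

Thus $T_0(X)=X$, and no proper tree is below a leaf. By composing maps,
$t\le t'\prec u'\le u$ implies $t\prec u$. Kruskal's theorem \cite{Kruskal} says
that finite trees labelled in a well-quasi-order are well-quasi-ordered by
infimum-preserving embeddings that do not decrease labels. With labels in
$X\amalg\gamma$, such embeddings are homomorphisms. So $T_\gamma(X)$ is a
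well-quasi-order.

Write $\gamma+t$ for the tree obtained from $t$ by replacing each mark $\xi$ with
$\gamma+\xi$.

\begin{defn}
The \emph{grafting map} $\pi:T_\gamma(T_\delta(X))\to T_{\gamma+\delta}(X)$
replaces each leaf, with letter $y\in T_\delta(X)$, by the tree $\gamma+y$. The
inserted subtrees are called \emph{blocks}.
\end{defn}

\begin{prop}
\label{graft}
Let $\gamma$ and $\delta$ be ordinals.
\begin{enumerate}
\item The grafting map is a monotonic surjection.
\item Up to equivalence, the proper trees in $T_{1+\delta}(X)$ form a copy of
$\pfinz{T_\delta(X)}$.
\item If $X$ and $k$ are finite, then $T_k(X)$ is finite up to equivalence.
\item If $o(X)=1$, then $o(T_\gamma(X))=1+\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A homomorphism of outer trees, together with homomorphisms witnessing the
inequalities between their letters, gives a homomorphism of the grafted trees.
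For surjectivity, take as blocks the maximal subtrees with no mark less than
$\gamma$.

(2) Send $\{t_1,\dots,t_m\}$ to $[0;1+t_1,\dots,1+t_m]$. A homomorphism between
two such trees sends each immediate subtree into a single immediate subtree, so
this map is reflecting as well as monotonic. Any proper tree is equivalent to
$[0;u_1,\dots,u_m]$, where the $u_i$ are its maximal subtrees without the mark
$0$: in both directions, send the nodes marked $0$ to the root and fix the $u_i$.

(3) This follows from (2) by induction.

(4) For $x\in X$, a proper tree with largest mark $\xi$ is equivalent to
$[\xi;x]$.
\end{proof}

The next two propositions say that $\prec$ behaves like set membership. A proper
tree is determined by its $\prec$-predecessors, and any nonempty set of trees
over a finite alphabet generates the predecessors of some tree.

\begin{prop}
\label{ext}
Let $t$ and $u$ be proper trees. Then $t\le u$ if and only if every $t'\prec t$
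satisfies $t'\prec u$.
\end{prop}

\begin{proof}
The forward direction was noted above. For the converse, let $M$ be the finite
set consisting of $0$ and the marks of $t$ and $u$. For nonzero $\xi\in M$, let
$\xi^-$ be its predecessor in $M$. Let $t_1,\dots,t_m$ be the maximal subtrees of
$t$ without the mark $0$, and obtain $t_i^-$ from $t_i$ by replacing each mark
$\xi$ with $\xi^-$.

Then $t_i^-\prec t$, so there is a strict homomorphism $t_i^-\to u$. For
$\eta\in M$, the inequality $\xi^-<\eta$ implies $\xi\le\eta$. So the same map is
a homomorphism $t_i\to u$. Combine these maps, and send the nodes of $t$ marked
$0$ to the root of $u$.
\end{proof}

\begin{prop}
\label{sup}
Let $Q\subseteq X$ be finite, and let $D$ be a nonempty set of trees over $Q$.
There is a proper tree $S(D)$ over $Q$ such that, for all trees $t$ over $X$,
\[ t\prec S(D)\quad\Longleftrightarrow\quad t\le d\text{ for some }d\in D. \]
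\end{prop}

\begin{proof}
Choose $\gamma$ with $D\subseteq T_\gamma(Q)$. We may assume that $D$ is a lower
set of $T_\gamma(Q)$. As $T_\gamma(Q)$ is a well-quasi-order, there is a finite
$B\subseteq T_\gamma(Q)$ with
\[ D=\{d\in T_\gamma(Q): b\not\le d\text{ for all }b\in B\}. \]
Let $M$ be the set of marks occurring in $B$, and let $k=|M|+1$.

We first show that $D$ is generated by trees with at most $k$ distinct marks.
Call ordinals $\xi$ and $\xi'$ \emph{alike} if $\mu\le\xi\Leftrightarrow\mu\le\xi'$
for all $\mu\in M$. This divides the ordinals into at most $k$ intervals. Given
$d\in D$, form $d^+$ by replacing each mark with the largest mark of $d$ that is
alike to it. The marks still weakly increase, $d^+$ has at most $k$ distinct
marks, and $d\le d^+$. Any homomorphism $b\to d^+$ with $b\in B$ would also be a
homomorphism $b\to d$. Hence $d^+\in D$.

Next we sort these trees into finitely many families. For $p\in T_k(Q)$ and a
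weakly increasing tuple $\vec\xi=(\xi_0,\dots,\xi_{k-1})$ of ordinals, let
$p(\vec\xi)$ be the result of replacing each mark $i$ in $p$ with $\xi_i$. Every
proper $d^+$ has this form, with $\vec\xi\in\gamma^k$. If $p\equiv p'$, then
$p(\vec\xi)\equiv p'(\vec\xi)$. So by Proposition~\ref{graft}(3), finitely many
proper $p$ suffice up to equivalence. For each of them, the weakly increasing
$\vec\xi\in\gamma^k$ with $p(\vec\xi)\in D$ form a well-quasi-order under the
product order, and hence a finite union of directed sets.

We thus obtain finitely many pairs $(p_j,E_j)$, with $p_j\in T_k(Q)$ proper and
$E_j$ a nonempty directed set of weakly increasing tuples, such that $D$ is
generated as a lower set by
\[ (D\cap Q)\ \cup\ \bigcup_j\{p_j(\vec\xi):\vec\xi\in E_j\}. \]
Let $\vec\eta_j$ be the tuple whose $i$th entry is
$\sup\{\xi_i+1:\vec\xi\in E_j\}$. It is weakly increasing. We claim that
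\begin{equation}
\label{directed}
t\prec p_j(\vec\eta_j)\quad\Longleftrightarrow\quad
t\le p_j(\vec\xi)\text{ for some }\vec\xi\in E_j.
\end{equation}
A homomorphism into $p_j(\vec\xi)$ is strict as a map into $p_j(\vec\eta_j)$.
Conversely, take a strict homomorphism $t\to p_j(\vec\eta_j)$. For each inner
node of $t$, some $\vec\xi\in E_j$ makes the mark of its image at least as large
as its own mark. Since $t$ is finite and $E_j$ is directed, one $\vec\xi$ works
for all nodes. This proves \eqref{directed}.

Let $S(D)$ have root mark $0$, and as immediate subtrees the leaves in $D\cap Q$
and the trees $p_j(\vec\eta_j)$. A strict homomorphism into $S(D)$ cannot use the
root, so its image lies in one immediate subtree. The proposition now follows
from \eqref{directed}.
\end{proof}

By these two propositions, $S(D)\le S(D')$ if and only if every member of $D$ is
below a member of $D'$. Also, a leaf $x$ satisfies $x\le S(D)$ if and only if
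$x\prec S(D)$, that is, if and only if $x$ is below a member of $D$.

To keep track of lengths, let $\rk(t)=0$ if $t$ is a leaf, and let $\rk(t)=1+\mu$
if $t$ is proper with largest mark $\mu$. So $t\in T_\gamma(X)$ exactly when
$\rk(t)<1+\gamma$. Rank is monotonic, and $t\prec u$ implies $\rk(t)<\rk(u)$.
Suppose $u$ has largest mark $\mu$, and $x$ is the letter of a leaf descending
from a node marked $\mu$. Then $x\prec u$, and $[\xi;x]\prec u$ for all
$\xi<\mu$. So every ordinal less than $\rk(u)$ is the rank of some $t\prec u$. It
follows that
\begin{equation}
\label{rank}
\rk(S(D))=\sup_{d\in D}\,(\rk(d)+1).
\end{equation}

\begin{thm}
\label{rep}
One can assign to each indecomposable sequence $s$ on $X$ a tree $\tau(s)$ over
the image of $s$, so that $s$ has length $\omega^{\rk(\tau(s))}$ and
\[ s\le t\quad\Longleftrightarrow\quad\tau(s)\le\tau(t). \]
In particular, $Z_\gamma(X)$ embeds in $T_\gamma(X)$ for every ordinal $\gamma$.
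\end{thm}

\begin{proof}
For a one-letter sequence $x$, let $\tau(x)=x$. Suppose $s$ has length
$\omega^\delta$ with $\delta>0$. The members of $I(s)$ take values in the image
of $s$, which is finite. Their lengths are exactly the $\omega^{\delta'}$ with
$\delta'<\delta$, since the initial segment of length $\omega^{\delta'}$ has an
indecomposable tail. So we may define recursively
\[ \tau(s)=S(\{\tau(s'):s'\in I(s)\}), \]
and \eqref{rank} gives $\rk(\tau(s))=\delta$.

We prove the equivalence by induction on the length of $t$. If $t$ is a letter,
both sides say that $s$ is a letter below $t$. Let $t$ be infinite. A letter is
below $t$ exactly when it is below a member of $I(t)$. An infinite $s$ is below
$t$ exactly when every member of $I(s)$ is below a member of $I(t)$, by
Proposition~\ref{seqfacts}(4). These are the rules just noted for comparison with
a tree $S(D)$, so the inductive hypothesis for the members of $I(t)$ finishes the
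proof.
\end{proof}

It remains to bound $o(T_\gamma(X))$. By grafting, it is enough to treat finite
$\gamma$ and powers of $\omega$.

\begin{prop}
\label{upper-fin}
If $o(X)=\beta$ and $n$ is finite, then $o(T_n(X))\le r_n(\beta)$.
\end{prop}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Write $T_{n+1}(X)=X\cup N$, where
$N$ is the set of proper trees. By Proposition~\ref{graft}(2) and
Theorem~\ref{pow}, $o(N)\le-1+2^{r_n(\beta)}$. This suffices unless $\beta$ is a
limit.

If $\beta$ is a limit, then so is $r_n(\beta)$. Thus $2^{r_n(\beta)}$ is a power
of $\omega$, and it is at least $\beta$. Every $t\in T_{n+1}(X)$ is below some
$u\in N$, and $o(N_{\not\ge u})<2^{r_n(\beta)}$. Hence
\[ o(T_{n+1}(X)_{\not\ge t})\le\beta\oplus o(N_{\not\ge u})<\beta+2^{r_n(\beta)}. \]
Now apply \eqref{descent}.
\end{proof}

\begin{prop}
\label{upper-pow}
If $o(X)=\beta\ge2$ and $\rho\ge1$, then
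$o(T_{\omega^\rho}(X))\le\Phi_\rho(\beta)$.
\end{prop}

\begin{proof}
We induct on $\rho$, and for fixed $\rho$ on $\beta$. Put $\gamma=\omega^\rho$
and $\Theta=\Phi_\rho(\beta)$. As $\Theta$ is an epsilon number exceeding $\rho$,
we have $\gamma<\Theta$.

We first claim that, for any well-quasi-order $Y$,
\begin{equation}
\label{closure}
o(Y)<\Theta\text{ and }\xi<\gamma\quad\Longrightarrow\quad o(T_\xi(Y))<\Theta.
\end{equation}
By Proposition~\ref{graft}(1) and Cantor normal form, we may assume
$\xi=\omega^{\rho'}$ with $\rho'<\rho$. For $\rho'=0$, use
Proposition~\ref{upper-fin}. For $\rho'\ge1$, apply the inductive hypothesis to
$Y$ with two points added. This gives
$o(T_\xi(Y))\le\varphi_{\rho'}(o(Y)+3)<\varphi_{\rho'}(\Theta)=\Theta$.

Every tree in $T_\gamma(X)$ is below one of the form $u=[\xi;x_1,\dots,x_m]$,
with $\xi<\gamma$ and $x_i\in X$. So by \eqref{descent}, it suffices to show that
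$o(T_\gamma(X)_{\not\ge u})<\Theta$ for such $u$. Let
\[ Y=X\cup\bigcup_{i=1}^m T_\gamma(X_{\not\ge x_i})\ \subseteq\ T_\gamma(X). \]
Each $X_{\not\ge x_i}$ has type less than $\beta$. Thus each
$T_\gamma(X_{\not\ge x_i})$ has type less than $\Theta$: by induction if
$o(X_{\not\ge x_i})\ge2$, and because its type is at most $\gamma$ otherwise.
Since also $\beta<\Theta$, we get $o(Y)<\Theta$.

Let $t\in T_\gamma(X)$ with $u\not\le t$. Since $\xi+\gamma=\gamma$, we can write
$t=\pi(t')$ with $t'\in T_\xi(T_\gamma(X))$. Suppose some letter $y$ of $t'$ lies
outside $Y$. Then $y$ is proper, and for each $i$ it has a letter that is at
least $x_i$. The root mark of the block $\xi+y$ is at least $\xi$, so
$u\le\xi+y\le t$, a contradiction. Hence
$T_\gamma(X)_{\not\ge u}\subseteq\pi(T_\xi(Y))$, and \eqref{closure} applies.
\end{proof}

We can now prove the inequalities in Theorems~\ref{main-limit} and
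\ref{main-succ}.

\begin{thm}
\label{upper}
Let $o(X)=\beta\ge2$, let $\lambda$ be zero or a limit, and let $n$ be finite.
Then
\[
o(T_{\lambda+n}(X))\le F_\lambda(r_n(\beta))
\quad\text{and}\quad
o(\finseq{\omega^{1+\lambda+n}}{X})\le h(F_\lambda(r_n(\beta))).
\]
If $\lambda$ is a limit, then moreover
$o(\finseq{\omega^\lambda}{X})\le F_\lambda(\beta)$.
\end{thm}

\begin{proof}
Write $\lambda=\omega^{\rho_1}+\dots+\omega^{\rho_\ell}$ in Cantor normal form.
Repeated grafting maps
$T_{\omega^{\rho_1}}(\cdots T_{\omega^{\rho_\ell}}(T_n(X))\cdots)$ monotonically
onto $T_{\lambda+n}(X)$. So the first bound follows from
Propositions~\ref{upper-fin} and \ref{upper-pow}. By Theorem~\ref{rep}, it also
bounds $o(Z_{\lambda+n}(X))$. Concatenation maps $Z_{\lambda+n}(X)^*$
monotonically onto $\finseq{\omega^{1+\lambda+n}}{X}$, which gives the second
bound.

Now let $\lambda$ be a limit, and put $Z=Z_\lambda(X)$. Each
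$s\in\finseq{\omega^\lambda}{X}$ is below some $z\in Z$; for nonempty $s$, take
$z=s^\omega$. A sequence in which $s$ does not embed is then a finite
concatenation of members of $Z_{\not\ge z}$. Therefore
\[ o(\finseq{\omega^\lambda}{X}_{\not\ge s})\le h(o(Z_{\not\ge z}))<F_\lambda(\beta), \]
because $o(Z_{\not\ge z})$ is less than the epsilon number $F_\lambda(\beta)$.
Apply \eqref{descent}.
\end{proof}

\begin{exmp}
\label{compare}
The bound of \cite{Altman} on $o(\finseq{\omega^k}{X})$ is $h(q_k(\beta))$, where
$q_1(\beta)=\beta$ and $q_{k+1}(\beta)=q_k(\beta)\oplus(-1+2^{q_k(\beta)})$. Ours
is $h(r_{k-1}(\beta))$, and $r_{k-1}(\beta)\le q_k(\beta)$ by induction. For
$\beta=\omega$ and $k=3$, the bound drops from
$\omega^{\omega^{\omega^2+\omega2}}$ to $\omega^{\omega^{\omega^2}}$. We will see
that the latter is attained.
\end{exmp}

Since $\finseq{\alpha}{X}$ grows with $\alpha$, Theorem~\ref{upper} also covers
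lengths that are not powers of $\omega$. A simple form of the resulting bound is
the following.

\begin{cor}
If $o(X)\ge2$, $\rho\ge1$, and $\alpha\le\omega^{\omega^\rho}$, then
$o(\finseq{\alpha}{X})\le\varphi_\rho(o(X)+1)$.
\end{cor}

\section{Lower bounds}
\label{seclower}

We first show how to pass from trees back to sequences, and then compute the
types of the tree orders.

\begin{thm}
\label{onto}
If $\gamma$ is countable, then $\tau:Z_\gamma(X)\to T_\gamma(X)$ is surjective up
to equivalence. So the two orders are isomorphic modulo equivalence.
\end{thm}

\begin{proof}
Fix a finite $Q\subseteq X$. We show by induction on rank that each
$u\in T_\gamma(Q)$ is equivalent to $\tau(s)$ for some indecomposable $s$ on $Q$.
Such an $s$ has length $\omega^{\rk(u)}$, so it lies in $Z_\gamma(X)$. Leaves are
immediate, so let $u$ be proper.

The trees $t$ over $Q$ with $t\prec u$ form a nonempty countable set. List them
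as $t_0,t_1,\dots$, with each appearing infinitely often. Choose indecomposable
$s_i$ on $Q$ with $\tau(s_i)\equiv t_i$, and put $s=s_0s_1\cdots$. Each factor
recurs infinitely often up to equivalence, so $s$ is indecomposable. Each $s_i$
lies in $I(s)$, and each member of $I(s)$ is below some $s_i$ by
Proposition~\ref{seqfacts}(2). Hence a tree $t$ over $X$ satisfies
$t\prec\tau(s)$ if and only if $t\le t_i$ for some $i$.

This last condition is equivalent to $t\prec u$. It clearly implies $t\prec u$.
Conversely, given a strict homomorphism $t\to u$, replace each letter of $t$ by
the letter of its image; the result is some $t_i$, and $t\le t_i$. So
$\tau(s)\equiv u$ by Proposition~\ref{ext}.
\end{proof}

For uncountable $\gamma$ we use a cruder construction. It needs longer sequences,
but this costs nothing when $\gamma$ is an epsilon number.

\begin{prop}
\label{long}
For every ordinal $\gamma$, there is a reflecting map
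$T_\gamma(X)\to\finseq{\omega^{\omega^\gamma}}{X}$.
\end{prop}

\begin{proof}
Put $\kappa_\xi=\omega^{\omega^\xi}$. The ordinals less than $\kappa_\xi$ are
closed under sums and products. Define $e(x)=x$ for a leaf, and
\[ e([\xi;t_1,\dots,t_m])=(e(t_1)\cdots e(t_m))^{\kappa_\xi}, \]
with the subtrees taken in some fixed order. For $t\in T_\gamma(X)$, the length
of $e(t)$ is less than $\kappa_\gamma$. We show that $e(t)\le e(u)$ implies
$t\le u$, by induction on the total number of nodes. This is clear if either tree
is a leaf. So let $t=[\xi;t_1,\dots,t_m]$ and $u=[\zeta;u_1,\dots,u_l]$.

Suppose $\xi\le\zeta$. Each $e(t_i)\le e(u)$, so each $t_i\le u$ by induction.
Sending root to root then gives $t\le u$.

Suppose $\xi>\zeta$, and write $e(t)=v^{\kappa_\xi}$ with
$v=e(t_1)\cdots e(t_m)$. The sequence $e(u)$ is a concatenation of
$l\cdot\kappa_\zeta=\kappa_\zeta$ factors, each of which is some $e(u_j)$. For
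$0<\eta<\kappa_\xi$, the sequence $e(t)$ begins with $\kappa_\zeta+1$ copies of
$v^\eta$. An embedding in $e(u)$ must send one of these copies into a single
factor. Otherwise, assigning to each copy the factor in which its image begins
would give a strictly increasing map $\kappa_\zeta+1\to\kappa_\zeta$. So
$v^\eta\le e(u_j)$ for some $j$. One $j$ works for cofinally many $\eta$, and
then $e(t)\le e(u_j)$ by Proposition~\ref{seqfacts}(3). By induction,
$t\le u_j\le u$.
\end{proof}

For an ordinal $\theta$, viewed as an alphabet, put
$G_\gamma(\theta)=o(T_\gamma(\theta))$. This is weakly increasing in both
$\gamma$ and $\theta$. Applying a monotonic surjection $X\to o(X)$ to the letters
shows that
\begin{equation}
\label{chain}
o(T_\gamma(X))\ge G_\gamma(o(X)).
\end{equation}

Grafting need not be reflecting, since a homomorphism may send a node of the
outer tree into a block. We prevent this by attaching an extra block to every
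inner node of the outer tree.

\begin{prop}
\label{marker}
Let $A=T_\delta(X)$ and $c\in A$. Then, for every $\gamma$,
\[ o(T_{\gamma+\delta}(X))\ge G_\gamma(o(A_{\perp c})). \]
\end{prop}

\begin{proof}
Given $t\in T_\gamma(A_{\perp c})$, attach a new leaf with letter $c$ to every
inner node, and apply $\pi$. Call the result $\hat t$. Its blocks are \emph{new}
if they come from $c$, and \emph{old} otherwise. By \eqref{chain}, it suffices to
show that $t\mapsto\hat t$ is reflecting.

Let $f:\hat t\to\hat u$ be a homomorphism. The root of a block is a leaf or has
mark at least $\gamma$. So $f$ sends it, and hence the entire block, into a block
of $\hat u$. If $\gamma+y$ is sent into $\gamma+y'$, then $y\le y'$. As $c$ is
incomparable with all letters of $t$ and $u$, old blocks go into old blocks and
new blocks into new blocks.

Every inner node of $t$ has both an old and a new block among its descendants in
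$\hat t$. If $f$ sent the node into a block, it would send both of these into
that same block, which is impossible. So $f$ sends inner nodes of $t$ to inner
nodes of $u$. Together with the induced map on old blocks, this is a homomorphism
$t\to u$.
\end{proof}

\begin{prop}
\label{small}
Let $\theta$ be infinite. Then:
\begin{enumerate}
\item $G_{\gamma+\delta+1}(\theta)\ge G_\gamma(G_\delta(\theta))$ for all
$\gamma$ and $\delta$;
\item $G_1(\theta)\ge\theta\cdot2$;
\item $G_3(\omega+\theta)\ge\omega^\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In $T_{\delta+1}(\theta)$, the tree $[\delta;0]$ is incomparable with every
member of $T_\delta(\theta\setminus\{0\})$, and this set is isomorphic to
$T_\delta(\theta)$. Apply Proposition~\ref{marker}.

(2) List the leaves $x$ in order, followed by the trees $[0;x]$ in order. This is
a linearization of type $\theta\cdot2$.

(3) Write a nonzero $\zeta<\omega^\theta$ as $\omega^{x_0}+\dots+\omega^{x_m}$
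with $x_0\ge\dots\ge x_m$, and send it to $[0;b_0,\dots,b_m]$, where
\[ b_i=[1;\ \omega+x_i,\ [2;i]]. \]
A homomorphism from the tree of $\zeta$ to the tree of $\zeta'$ sends each $b_i$
into some $b'_j$. The nodes marked $2$ give $i\le j$, and the infinite letters
give $x_i\le x'_j$. Thus $m\le m'$ and $x_i\le x'_i$ for all $i\le m$, so
$\zeta\le\zeta'$. The map is therefore reflecting, and its domain has type
$\omega^\theta$.
\end{proof}

\begin{prop}
\label{lower-pow}
If $\rho\ge1$ and $\beta\ge2$, then $G_{\omega^\rho}(\beta)\ge\Phi_\rho(\beta)$.
\end{prop}

\begin{proof}
We induct on $\rho$. Put $\gamma=\omega^\rho$. For infinite $\theta$, we claim
that
\[ \Lambda(\theta)=\sup_{\xi<\gamma}G_\xi(\theta) \]
is a value of $\varphi_\rho$ exceeding $\theta$.

It exceeds $\theta$ by Proposition~\ref{small}(2). Let
$\omega\le\eta<\Lambda(\theta)$, and choose $\delta<\gamma$ with
$\eta\le G_\delta(\theta)$. For $\xi<\gamma$, parts (1) and (2) of that
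proposition give
\[
G_\xi(\eta)\le G_{\xi+\delta+1}(\theta)<G_1(G_{\xi+\delta+1}(\theta))
\le\Lambda(\theta).
\]
So the ordinals less than $\Lambda(\theta)$ are closed under $G_\xi$ for each
$\xi<\gamma$. By (2), they are closed under $\eta\mapsto\eta\cdot2$, and hence
under $\eta\mapsto\omega+\eta$. By (3), they are then closed under $\varphi_0$.
They are also closed under $\varphi_{\rho'}$ for $1\le\rho'<\rho$, since
inductively
$\varphi_{\rho'}(\eta)\le\Phi_{\rho'}(\eta)\le G_{\omega^{\rho'}}(\eta)$ for
infinite $\eta$. Thus $\Lambda(\theta)$ is a limit ordinal fixed by every
$\varphi_{\rho'}$ with $\rho'<\rho$, proving the claim.

Let $A=T_\gamma(\beta)$. Since $\xi+\gamma=\gamma$ for $\xi<\gamma$,
Proposition~\ref{marker} shows that
\begin{equation}
\label{jump}
G_\gamma(\beta)\ge\Lambda(\theta)\quad\text{whenever }
\omega\le\theta\le o(A_{\perp c})\text{ for some }c\in A.
\end{equation}
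We now induct on $\beta$, using Proposition~\ref{veblen}(1).

Suppose $\beta=\beta'+1$, and let $c$ be the leaf $\beta'$. It is incomparable
with all proper trees in $T_\gamma(\beta')$. As $1+\gamma=\gamma$, these contain
a copy of $T_\gamma(\beta')$, by Proposition~\ref{graft}(2). So \eqref{jump}
applies with $\theta=G_\gamma(\beta')$. If $\beta'=1$, then
$\theta=\gamma\ge\rho$; otherwise $\theta\ge\Phi_\rho(\beta')$. In both cases
$\Lambda(\theta)\ge\Phi_\rho(\beta)$.

Suppose $\beta$ is a limit, and let $c=[0;0]$. It is incomparable with all
nonzero leaves, so $G_\gamma(\beta)\ge\Lambda(\beta)$. By induction, also
$G_\gamma(\beta)\ge\sup_{2\le\beta'<\beta}\Phi_\rho(\beta')=\varphi_\rho(\beta)$.
The larger of these two bounds is a value of $\varphi_\rho$ exceeding $\rho$,
$\beta$, and all the $\Phi_\rho(\beta')$. So it is at least $\Phi_\rho(\beta)$.
\end{proof}

\begin{thm}
\label{tree-type}
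If $o(X)=\beta\ge2$ and $\lambda$ is a limit ordinal, then
$o(T_\lambda(X))=F_\lambda(\beta)$.
\end{thm}

\begin{proof}
By Theorem~\ref{upper} and \eqref{chain}, it suffices to prove
$G_\lambda(\beta)\ge F_\lambda(\beta)$. We induct on the number of terms in the
Cantor normal form of $\lambda$. Proposition~\ref{lower-pow} is the case of one
term. Otherwise, write $\lambda=\omega^\rho+\lambda'$, where $\omega^\rho$ is the
first term. Then $A=T_{\lambda'}(\beta)$ has type $\Theta=F_{\lambda'}(\beta)$.

Let $\theta<\Theta$ be infinite and a power of $\omega$. We will find $c\in A$
with $o(A_{\perp c})\ge\theta$. Among the lower sets of $A$ of type at least
$\theta$, choose $Y$ of least type. Its proper lower subsets have type less than
$\theta$, so $o(Y)=\theta$ by \eqref{descent}. In particular, $Y\ne A$.

Suppose every member of $Y$ were below every member of $A\setminus Y$. Then $Y$
would be bounded by a single tree, so $[\xi;0]\notin Y$ for some $\xi<\lambda'$.
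The leaf $1$ is not below $[\xi;0]$, so $1\notin Y$ as well. But only the leaf
$0$ is below both $1$ and $[\xi;0]$, and $Y$ is infinite. This is a
contradiction.

So there is $c\notin Y$ such that $Y'=\{y\in Y:y\le c\}$ is a proper lower subset
of $Y$. Then $o(Y')<\theta\le o(Y')\oplus o(Y\setminus Y')$. As $\theta$ is a
power of $\omega$, this forces $o(Y\setminus Y')\ge\theta$. Moreover
$Y\setminus Y'\subseteq A_{\perp c}$, since $Y$ is a lower set not containing
$c$.

Propositions~\ref{marker} and \ref{lower-pow} now give
$G_\lambda(\beta)\ge\Phi_\rho(\theta)$. Such $\theta$ are cofinal in the epsilon
number $\Theta$, so Proposition~\ref{veblen}(3) gives
$G_\lambda(\beta)\ge\Phi_\rho(\Theta)=F_\lambda(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-limit}]
The upper bound is in Theorem~\ref{upper}. If $\lambda$ is countable,
Theorem~\ref{onto} gives $o(\finseq{\omega^\lambda}{X})\ge o(T_\lambda(X))$. If
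$\lambda$ is an epsilon number, then $\omega^{\omega^\lambda}=\omega^\lambda$,
and Proposition~\ref{long} gives the same inequality. Apply
Theorem~\ref{tree-type}.
\end{proof}

For Theorem~\ref{main-succ} we need alphabets whose width equals their type. We
use a variant of the families in \cite{Abriola} and \cite[Section~4]{Altman}.

\begin{defn}
Let $K_0$ be a single point. For $\sigma>0$, let $K_\sigma$ be the ordered sum
\[ K_\sigma=\sum_{\sigma'<\sigma}\ \sum_{1\le m<\omega}\ \coprod_{i<m}K_{\sigma'}. \]
For $\beta=\omega^{\sigma_1}+\dots+\omega^{\sigma_l}$ in Cantor normal form, let
$X_\beta=\coprod_i K_{\sigma_i}$.
\end{defn}

The rules for sums and disjoint unions give
$o(K_\sigma)=w(K_\sigma)=\omega^\sigma$ by induction. Hence
$o(X_\beta)=w(X_\beta)=\beta$.

\begin{prop}
\label{wide}
Let $\beta$ be a limit ordinal, let $\lambda$ be zero or a limit, and let
$1\le n<\omega$. Then $o(T_{\lambda+n}(X_\beta))=F_\lambda(r_n(\beta))$.
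\end{prop}

\begin{proof}
We first show by induction that $w(T_j(X_\beta))\ge r_j(\beta)$ for all finite
$j$. This holds for $j=0$. If it holds for $j$, then Proposition~\ref{graft}(2)
and Theorem~\ref{pow} give $w(T_{j+1}(X_\beta))\ge2^{r_j(\beta)}$. This power of
$\omega$ equals $r_{j+1}(\beta)$ unless it equals $\beta$.

In that exceptional case $j=0$, and $X_\beta=K_\sigma$ with
$\beta=\omega^\sigma$. Let $B=\coprod_{i<m}K_{\sigma'}$ be one of the summands of
$K_\sigma$, and let $C$ be the sum of all later summands, so that $w(C)=\beta$.
In $T_1(X_\beta)$, each leaf in $C$ is incomparable with each tree $[0;b]$ for
$b\in B$. So $w(T_1(X_\beta))\ge\beta\oplus\omega^{\sigma'}m$. Taking the
supremum over $\sigma'$ and $m$ gives
$w(T_1(X_\beta))\ge\beta\cdot2=r_1(\beta)$, completing the induction.

With Theorem~\ref{upper}, this settles the case $\lambda=0$. Let $\lambda$ be a
limit, and put $A=T_n(X_\beta)$. If $2\le\theta<r_n(\beta)$, then by
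\eqref{descent} some $c\in A$ has $o(A_{\perp c})\ge w(A_{\perp c})\ge\theta$. So
$o(T_{\lambda+n}(X_\beta))\ge F_\lambda(\theta)$, by Proposition~\ref{marker} and
Theorem~\ref{tree-type}. The limit ordinal $r_n(\beta)$ lies strictly between
$\beta$ and the next epsilon number, so $F_\lambda$ is continuous there by
Proposition~\ref{veblen}(4). This gives the lower bound, and Theorem~\ref{upper}
gives the upper bound.
\end{proof}

The last step is in the spirit of \cite[Proposition~4.1]{Altman}, with a
separator added so that the factors may have different lengths.

\begin{proof}[Proof of Theorem~\ref{main-succ}]
The upper bound is in Theorem~\ref{upper}. Let $\beta$ be a limit, let $\lambda$
be countable, and put $X=X_\beta$ and $\Theta=F_\lambda(r_n(\beta))$. Write
$1+\lambda+n=\delta+1$. Then $Z=Z_{\lambda+n}(X)$ consists of the indecomposable
sequences of length at most $\omega^\delta$. By Theorem~\ref{onto} and
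Proposition~\ref{wide}, $o(Z)=\Theta$.

Fix a minimal element $a$ of the partial order $X$, and let $Y$ be the set of
members of $Z$ that use a letter other than $a$. Then $Z\setminus Y$ is a chain
of type $\delta+1$, so $\Theta\le o(Y)\oplus(\delta+1)$. If $\lambda=0$, then
$\delta$ is finite and $\Theta$ is a limit. If $\lambda>0$, then $\Theta$ is an
epsilon number exceeding the leading exponent of $\lambda$, and hence exceeding
$\delta+1$. In both cases $o(Y)=\Theta$.

Let $v=a^{\omega^\delta}$, and map $Y^*$ to $\finseq{\omega^{\delta+1}}{X}$ by
\[ (z_1,\dots,z_m)\mapsto z_1vz_2v\cdots z_mv. \]
Suppose $z_1v\cdots z_mv$ embeds in $z'_1v\cdots z'_lv$. For each $i$, some
nonempty tail of $z_i$ is sent into a single factor, and so $z_i$ embeds in that
factor. As $z_i\not\le v$, the factor is some $z'_{j(i)}$. The map $j$ is weakly
increasing. If $j(i)=j(i+1)$, then the copy of $v$ between $z_i$ and $z_{i+1}$ is
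sent into a proper initial segment of $z'_{j(i)}$. This is impossible, since that
segment has length less than $\omega^\delta$.

So $j$ is strictly increasing, and our map is reflecting. Therefore
\[ o(\finseq{\omega^{\delta+1}}{X})\ge o(Y^*)=h(\Theta). \qedhere \]
\end{proof}

Our upper bounds hold for all lengths, but we have not determined the best bound
in three cases: when $\alpha$ is not a power of $\omega$; when $\alpha$ is
uncountable and not an epsilon number; and when $\alpha=\omega^\gamma$ with
$\gamma\ge2$ and $o(X)$ both successors. In the uncountable case, the natural
next step is to describe which trees lie in the image of $\tau$.

\begin{thebibliography}{99}

\bibitem{Abriola} S.~Abriola, S.~Halfon, A.~Lopez, S.~Schmitz, Ph.~Schnoebelen,
and I.~Vialard, \emph{Measuring well-quasi-ordered finitary powersets},
arXiv:2312.14587.

\bibitem{Altman} H.~Altman, \emph{Bounding finite-image sequences of length
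$\omega^k$}, arXiv:2409.03199.

\bibitem{CP} A.~D.~Chopra and F.~Pakhomov, \emph{Well-quasi-orders on finite
trees and transfinite sequences}, Bull. Symb. Log. (2026),
doi:10.1017/bsl.2026.10172; arXiv:2602.09830.

\bibitem{DJP} D.~H.~J.~de Jongh and R.~Parikh, \emph{Well-partial orderings and
hierarchies}, Indag. Math. \textbf{39} (1977), 195--207.

\bibitem{DSS} M.~D\v{z}amonja, S.~Schmitz, and Ph.~Schnoebelen, \emph{On ordinal
invariants in well quasi orders and finite antichain orders}, in Well-Quasi
Orders in Computation, Logic, Language and Reasoning, Springer, 2020.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, \emph{A theorem on partial well-ordering
of sets of vectors}, J. London Math. Soc. \textbf{34} (1959), 222--224.

\bibitem{Fra} R.~Fra\"iss\'e, \emph{Theory of Relations}, revised edition,
North-Holland, 2000.

\bibitem{FW} H.~Friedman and A.~Weiermann, \emph{Some independence results
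related to finite trees}, Philos. Trans. Roy. Soc. A \textbf{381} (2023).

\bibitem{ideals} J.~Goubault-Larrecq, S.~Halfon, P.~Karandikar, K.~Narayan Kumar,
and Ph.~Schnoebelen, \emph{The ideal approach to computing closed subsets in
well-quasi-ordering}, arXiv:1904.10703.

\bibitem{Higman} G.~Higman, \emph{Ordering by divisibility in abstract algebras},
Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{Kruskal} J.~B.~Kruskal, \emph{Well-quasi-ordering, the tree theorem, and
Vazsonyi's conjecture}, Trans. Amer. Math. Soc. \textbf{95} (1960), 210--225.

\bibitem{Montalban} A.~Montalb\'an, \emph{Equivalence between Fra\"iss\'e's
conjecture and Jullien's theorem}, Ann. Pure Appl. Logic \textbf{139} (2006),
1--42.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams, \emph{On well-quasi-ordering transfinite
sequences}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 33--39.

\bibitem{PS} F.~Pakhomov and G.~Sold\`a, \emph{On Nash-Williams' theorem
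regarding sequences with finite range}, arXiv:2405.13842.

\bibitem{Schmidt} D.~Schmidt, \emph{Well-partial orderings and their maximal
order types}, Habilitationsschrift, Heidelberg, 1979; reprinted in Well-Quasi
Orders in Computation, Logic, Language and Reasoning, Springer, 2020.

\bibitem{Schutte} K.~Sch\"utte, \emph{Proof Theory}, Springer, 1977.

\bibitem{Selivanov} V.~L.~Selivanov, \emph{Boolean hierarchies of partitions over
a reducible base}, Algebra and Logic \textbf{43} (2004), 44--61.

\bibitem{Smirnov} I.~Smirnov, \emph{Maximal order type and width of the
h-preorder on finite labeled trees}, arXiv:2610.12513.

\bibitem{Uftring} P.~Uftring, \emph{Maximal order types for sequences with gap
condition}, arXiv:2507.21877.

\end{thebibliography}

\end{document}
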